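\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\stat}{\mathrm{stat}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title[The nonlinear Volterra square-root process]{Nonlinear Volterra square-root process: Ergodicity and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rough square-root process on $\R_+^m$ with a nonlinear drift, for every Hurst index $H\in(0,1/2)$. The drift is dissipative at infinity and affine on the boundary faces in the normal direction, but need not be small, monotone or contractive. If it points strictly into the state space, the process converges to a stationary mixing process which does not depend on the initial state, and the finite dimensional distributions converge in total variation. If the drift vanishes at the origin, a phenomenon appears which is absent for $H=1/2$. For the logistic drift we prove that there is a critical growth rate in $(0,\infty)$ above which a nonzero stationary process exists. The critical process dies out, and a complete convergence theorem holds.
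\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}

The variance in the rough Heston model \cite{ER19} is a Volterra square-root process, the basic example of an affine Volterra process \cite{ALP19}. Friesen and Jin \cite{FJ24} gave a rigorous meaning to its mean reversion. They constructed limiting distributions and stationary processes, and showed that for the fractional kernel the limit forgets the initial state. Their proofs rest on the Riccati--Volterra equation and therefore need an affine drift. Here we ask whether a rough variance process reverts to a unique equilibrium when this structure is lost.

Fix $H\in(0,1/2)$ and put $\alpha=H+1/2$ and $K(t)=t^{\alpha-1}/\Gamma(\alpha)$. We consider on $\R_+^m$ the equation
\begin{equation}\label{eq:main}
X_t=x_0+\int_0^tK(t-s)a(X_s)\,ds+\int_0^tK(t-s)\sigma(X_s)\,dB_s ,
\end{equation}
where $B$ is an $m$-dimensional Brownian motion,
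\[
\sigma(x)=\mathrm{diag}(\sigma_1\sqrt{x_1},\dots,\sigma_m\sqrt{x_m}),\qquad a(x)=b+\beta x+x\circ g(x),
\]
and $\circ$ is the componentwise product. We write $|x|=\sum_i|x_i|$. The parameters $(b,\beta,g,\sigma)$ are called \emph{admissible} if
\begin{enumerate}
\item[(i)] $b\in\R_+^m$, $\beta\in\R^{m\times m}$ with $\beta_{ij}\ge0$ for $i\ne j$, and $\sigma_1,\dots,\sigma_m>0$;
\item[(ii)] $|g(x)-g(y)|\le C(1+|x|+|y|)^q|x-y|$ on $\R_+^m$ for some $C,q\ge0$;
\item[(iii)] $\langle v,a(x)\rangle\le C-\kappa\langle v,x\rangle$ on $\R_+^m$ for some $v\in(0,\infty)^m$, $\kappa>0$ and $C\ge0$.
\end{enumerate}
Then \eqref{eq:main} has a weak solution which is unique in law, see Proposition \ref{prop:wp}.

\begin{Example}
For $m=1$, every $a\in C^2(\R_+)$ with $a(0)\ge0$, polynomially bounded $a''$ and $\limsup_{x\to\infty}a(x)/x<0$ is admissible. Such a drift may have any number of stable levels. For general $m$, examples are the affine drifts for which the spectrum of $\beta$ lies in the open left half-plane, and the Lotka--Volterra drifts $g_i(x)=-\sum_jc_{ij}x_j$ with $c_{ij}\ge0$, $c_{ii}>0$.
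\end{Example}

\subsection{Long-time behavior}

For affine drifts, \cite{FJ24} is complemented by the invariant measures of \cite{JPS22} and the law of large numbers of \cite{BFK24}. For nonlinear Volterra equations, contraction arguments apply to Lipschitz coefficients with small constants \cite{BBF23,BBCF25}, and Harris-type theorems apply to Markovian lifts with Lipschitz, uniformly elliptic noise \cite{Hub24,Ham26}. Neither approach covers \eqref{eq:main}, and recent results show why. Coupling through a common Brownian motion is obstructed by the failure of pathwise uniqueness \cite{Neu26,Hub26}. Ellipticity fails substantially, because the rough square-root process has an atom at zero \cite{FGW26,BJ26}. Our first result needs neither contraction nor ellipticity.

\begin{Theorem}\label{thm:A}
Let $(b,\beta,g,\sigma)$ be admissible with $b_1,\dots,b_m>0$. There is a continuous stationary process $X^{\stat}$, whose law does not depend on $x_0$, such that the following assertions hold for every $x_0\in\R_+^m$:
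\begin{enumerate}
\item[(a)] $X_{t+\cdot}\Rightarrow X^{\stat}$ in $C(\R_+;\R_+^m)$ as $t\to\infty$, and all finite dimensional distributions converge in total variation.
\item[(b)] $X^{\stat}$ is mixing and has moments of all orders. For every measurable $\varphi$ of polynomial growth, $T^{-1}\int_0^T\varphi(X_t)\,dt\to\E[\varphi(X_0^{\stat})]$ in $L^2$.
\end{enumerate}
\end{Theorem}

The difficulty is that the past acts on the future like an additional drift $h(t)$ of order $t^{-\alpha}$, which is square integrable at infinity but not integrable. Girsanov's theorem cannot remove $h$ while $X$ is at the boundary. We regard $h$ as the immigration rate of an extra population and change the measure so that this population is strongly damped and does not interact with the rest. The cost is of order $\int h$, which is still infinite. However, the immigration $b$ contains many exchangeable copies of the extra population. Averaging the likelihood ratio over them reduces the cost essentially to $\int h^2$, see Proposition \ref{prop:key}.

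Damping a discrepancy by a change of measure is the idea of asymptotic coupling \cite{HMS11}. Second moments of averaged likelihood ratios come from sparse signal detection \cite{Ing97}, and the role of square summability is known for $g$-measures \cite{JO03}. The last step of our proof is a lower bound argument in the spirit of \cite{KPS10}.

\subsection{Phase transition for the logistic process}

The condition $b_i>0$ cannot be removed. Let $m=1$ and
\begin{equation}\label{eq:logistic}
a(x)=\beta x-cx^2,\qquad \beta\in\R,\quad c,\sigma>0,\quad \gamma:=2c/\sigma^2 .
\end{equation}
For $H=1/2$ this is the logistic Feller diffusion, which dies out for every $\beta$, see \cite{Lam05}. Let $\mathcal C$ be the set of bounded measurable $f:(0,\infty)\to\R_+$ with bounded support. For $f\in\mathcal C$ let $X^f$ solve \eqref{eq:main} with $x_0$ replaced by $(K*f)(t)$. This describes a finite amount of immigration. Its survival probability is
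\[
p(f)=\P\Big[\int_0^\infty X^f_t\,dt=\infty\Big].
\]

\begin{Theorem}\label{thm:B}
There is $\theta_H\in(0,\infty)$ such that, for the drift \eqref{eq:logistic} and
\[
\beta_c=\theta_H\,(c\sigma^2)^{\frac{2H+1}{6H+1}},
\]
the following assertions hold:
\begin{enumerate}
\item[(a)] If $\beta\le\beta_c$, then $p(f)=0$ for all $f\in\mathcal C$, and $\E[X_t]\to0$ for all $x_0\ge0$.
\item[(b)] If $\beta>\beta_c$, then $p(f)>0$ for all nonzero $f\in\mathcal C$. There is a continuous stationary process $X^{\stat}$, almost surely not identically zero, such that $X_{t+\cdot}\Rightarrow X^{\stat}$ for every $x_0>0$. For $f\in\mathcal C$ supported in $(0,T]$,
\begin{equation}\label{eq:statLaplace}
\E\Big[\exp\Big(-\gamma\int_0^Tf(r)X^{\stat}_{T-r}\,dr\Big)\Big]=1-p(f).
\end{equation}
\item[(c)] If $\beta>\beta_c$ and $f\in\mathcal C$, then the law of $X^f_{t+\cdot}$ converges weakly to
\[
(1-p(f))\,\delta_0+p(f)\,\mathcal L(X^{\stat}).
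\]
\item[(d)] $\E[X_0^{\stat}]\to0$ as $\beta\downarrow\beta_c$.
\end{enumerate}
\end{Theorem}

Thus memory alone produces, in a scalar equation, the behavior of the contact process. Extinction at $\beta_c$ and part (c) are the analogues of the theorem of Bezuidenhout and Grimmett \cite{BG90}. A transition of this type was studied numerically and by field theory in \cite{BBFHM09}. For the corresponding stochastic heat equation a phase transition was proved by Mueller and Tribe \cite{MT94}. We adapt the self-duality of spatial logistic models \cite{HT04,HW07} to the Volterra setting, where it replaces the affine transform formula. We combine it with a multiscale argument of the kind used for long-range percolation in \cite{NS86,Ber02}.

We do not obtain rates of convergence, and for $b=0$ we treat only the logistic drift.

\subsection{Structure of the work}
Section 2 contains moment bounds and well-posedness. Section 3 proves the perturbation estimate, from which Theorem \ref{thm:A} is deduced in Section 4. Theorem \ref{thm:B} is proved in Section 5, which is independent of Sections 3 and 4.

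\section{Preliminaries}

\subsection{Inputs and restarting}

Let $L(t)=t^{-\alpha}/\Gamma(1-\alpha)$, so that $K*L=1$, and let $\nu(t)=-L'(t)=\nu(1)t^{-1-\alpha}$. For $\kappa>0$ let $E_\kappa$ solve $E_\kappa=K-\kappa K*E_\kappa$, and put $E=E_1$. We use the following standard properties of this Mittag-Leffler kernel. It is positive and decreasing, $E_\kappa\le K$, $\int_0^\infty E_\kappa=1/\kappa$, and $E_\kappa(t)=O(t^{-1-\alpha})$. Moreover $E_\kappa*L\le1$, and $(E_\kappa*L)(t)\to0$ as $\kappa\to\infty$ for each $t>0$.

For measurable $f:(0,\infty)\to\R_+^m$ and $\rho\in[0,\alpha)$ define
\[
\|f\|_\rho=\operatorname*{ess\,sup}_{t>0}\frac{|f(t)|}{t^{-\alpha}+t^{-\rho}} .
\]
Note that $\|f\|_0\le2\|f\|_\rho$. We call $f$ an \emph{input} if $\|f\|_0<\infty$. A \emph{solution with input $f$} is an adapted $\R_+^m$-valued process, continuous on $(0,\infty)$ and bounded near $0$, for which
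\begin{equation}\label{eq:mart}
M_t=(L*X)(t)-\int_0^t\big(f(s)+a(X_s)\big)ds
\end{equation}
is a local martingale with $d\langle M_i,M_j\rangle=\delta_{ij}\sigma_i^2X_i\,dt$. Equivalently, $X=K*(f+a(X))+K*dM$, or, by \cite[Lemma 2.5]{ALP19},
\begin{equation}\label{eq:voc}
X=E_\kappa*(f+a(X)+\kappa X)+E_\kappa*dM .
\end{equation}
Equation \eqref{eq:main} corresponds to $f=x_0L$. Subtracting \eqref{eq:mart} at time $s$ from \eqref{eq:mart} at time $s+t$ shows that $X_{s+\cdot}$ is a solution with input
\begin{equation}\label{eq:restart}
f_s(t)=f(s+t)+\int_0^s\nu(t+s-r)X_r\,dr .
\end{equation}
This is a version of the forward curve lift of \cite{AE19}.

\subsection{Uniform moment bounds}

Let $\xi_t=\sup\{|X_s|:(t-1)^+<s\le t\}$ and $\tau_R=\inf\{t>0:|X_t|>R\}$.

\begin{Lemma}\label{lem:mom}
Let $\rho\in[0,\alpha)$ and $p\ge1$. Every solution with input $f$ satisfies
\begin{align}
\|\xi_t\|_{L^p}&\le C\big(1+\|f\|_\rho(1+t)^{-\rho}\big),\label{eq:mom}\\
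\|f_s-f(s+\cdot)\|_\rho&\le C\sum_{0\le j<s}(1+j)^{\rho-1-\alpha}\xi_{s-j}.\label{eq:state}
\end{align}
In particular $\sup_s\E\|f_s\|_\rho\le C(1+\|f\|_\rho)$. The constants depend on the drift only through \emph{(iii)}. If $\rho>0$ and $\|f\|_\rho<\infty$, then $(X_{t+\cdot})_{t\ge1}$ is tight in $C(\R_+;\R_+^m)$.
\end{Lemma}

\begin{proof}
Let $w(t)=1+\|f\|_\rho(1+t)^{-\rho}$ and $J=E_\kappa*d\langle v,M\rangle$. By \eqref{eq:voc} and (iii) we have $|X_t|\le Cw(t)+C|J_t|$. Take $p$ large and put $\Theta=\sup_t\|\xi_t\|_{L^p}/w(t)$. Since $E_\kappa$ is decreasing, for $\delta\le1$,
\[
\int_0^\infty(1+r)\big(E_\kappa(r)-E_\kappa(r+\delta)\big)^2dr\le\int_0^\infty(1+r)\big(E_\kappa(r)^2-E_\kappa(r+\delta)^2\big)dr\le C\delta^{2H}.
\]
Using $w(s)\le(1+|t-s|)w(t)$ and the inequalities of Burkholder and Minkowski, we get
\[
\|J_t\|_{L^p}^2\le C\Theta w(t),\qquad \|J_{t+\delta}-J_t\|_{L^p}^2\le C\Theta w(t)\delta^{2H}.
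\]
Kolmogorov's criterion now gives $\Theta\le C+C\sqrt\Theta$. The same argument applies to $X\1_{(0,\tau_R]}$, for which $\Theta$ is finite. Letting $R\to\infty$ proves \eqref{eq:mom}.

For \eqref{eq:state}, split the integral in \eqref{eq:restart} into unit intervals. The most recent one contributes at most $L(t)\xi_s$, and for $j\ge1$ we have $\nu(t+j)\le Ct^{-\rho}j^{\rho-1-\alpha}$. Tightness follows from \eqref{eq:voc} and Kolmogorov's criterion, because $a(X_t)$ has bounded moments and $(E_\kappa*f)(t)\to0$.
\end{proof}

\subsection{Existence, uniqueness and change of measure}

The following is Dawson's Girsanov argument \cite{Daw78}.

\begin{Proposition}\label{prop:wp}
For admissible parameters and each input $f$ there is a solution, and its law $P^f$ is unique. Its restriction to $(0,t]$ depends only on $f\1_{(0,t]}$. Given $\F_s$, the process $X_{s+\cdot}$ has law $P^{f_s}$. If $(b,\beta,\tilde g,\sigma)$ is also admissible, then the corresponding law has on $\F_t$ the $P^f$-density
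\[
\mathcal E\Big(\sum_i\sigma_i^{-2}\int(\tilde g_i-g_i)(X)\,dM_i\Big)_t .
\]
\end{Proposition}

\begin{proof}
First let $g=0$, without assuming (iii). By \cite[Theorem 3.6]{ALP19}, an equation with continuous coefficients of linear growth has a nonnegative weak solution if on each face $\{x_i=0\}$ the $i$-th drift is nonnegative and the $i$-th noise vanishes. After adding time as a coordinate, this covers bounded continuous inputs. For general $f$ use $f^n(t)=n\int_t^{t+1/n}f$. Then $\|f^n\|_0\le\|f\|_0$, and $K*f^n\to K*f$ locally uniformly on $(0,\infty)$. The processes $X^n-K*f^n$ are tight by the lemmas of Gronwall and Kolmogorov, and each limit point yields a solution.

For bounded predictable $u$, the process $\mathcal E(\int\langle u,dM\rangle)$ is a martingale. Indeed, under the measure changed up to $\tau_R$ the drift still has linear growth, so the probability of $\{\tau_R\le t\}$ tends to zero as $R\to\infty$. For continuous $\varphi\ge0$ let $V\ge0$ be the locally bounded solution of $V_i=K*(\varphi_i+(\beta^\top V)_i-\frac12\sigma_i^2V_i^2)$, see \cite[Lemma 6.3]{ALP19}. The stochastic Fubini theorem gives
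\[
e^{-\int_0^t\langle\varphi(t-s),X_s\rangle ds}=e^{-\int_0^t\langle V(t-s),f(s)+b\rangle ds}\,\mathcal E\Big(-\int_0^\cdot\langle V(t-s),dM_s\rangle\Big)_t .
\]
Taking expectations shows that the law is unique and measurable in $f$.

For general $g$, reweight the affine law with $\mathcal E(\sum_i\sigma_i^{-2}\int g_i(X)dM_i)$. This is a martingale, since \eqref{eq:mom} holds up to $\tau_R$ under the measure changed up to $\tau_R$. We obtain a solution. Conversely, given any solution, remove $g$ up to $\tau_R$ by Girsanov's theorem and continue with the affine law with input $f_{\tau_R}$. The result is an affine solution, so the law up to $\tau_R$ is determined. This proves uniqueness and the density formula. The Markov property follows from uniqueness and \eqref{eq:restart}.
\end{proof}

\section{Perturbation of the input}

In this section and the next, $b_*=\min_ib_i>0$. Dividing $X_i$ by $\sigma_i^2$, we may assume $\sigma_i=1$. We write $\|\mu\|_{\TV}=\sup_{|F|\le1}|\int F\,d\mu|$. For path laws, $P*Q$ is the law of the sum of independent samples.

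\subsection{Damped affine processes}

Let $\lambda_0=1+\max_j\sum_i|\beta_{ij}|$. For $\lambda\ge\lambda_0$ let $Q^h_\lambda$ be the law of the solution with input $h$ and drift $\beta x-\lambda x$. This drift satisfies (iii) with $v=\1=(1,\dots,1)$, $\kappa=1$ and $C=0$. Hence Lemma \ref{lem:mom} holds uniformly in $\lambda$. By uniqueness, $Q_\lambda^{h+h'}=Q_\lambda^h*Q_\lambda^{h'}$. The second bound below is a quantitative form of the atom at zero found in \cite{FGW26,BJ26}.

\begin{Lemma}\label{lem:debris}
If $D$ has law $Q_\lambda^h$, then for $t>0$
\[
\E|D_t|\le(E*|h|)(t),\qquad \P[D_t\ne0]\le C\,(L*|h|)(t),
\]
where $C$ depends only on $\alpha$.
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{eq:voc}. For the second let $W(r)=c_0(\e+r)^{-\alpha}$. Then $W=K*w$, where
\[
w(r)=(L*W)'(r)=W(r)L(r)-\int_0^r\nu(u)\big(W(r-u)-W(r)\big)du .
\]
Scaling to $\e=1$ and splitting at $u=r/2$ shows that the integral is at most $Cc_0(\e+r)^{-2\alpha}$. For $c_0=2C$ we obtain $w\ge WL-\frac12W^2$. The drift of $|D|$ is nonpositive, and its martingale $\bar M=\langle\1,M\rangle$ has $d\langle\bar M\rangle=|D|dt$. Therefore
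\[
((WL)*|D|)(t)\le(W*|h|)(t)+\int_0^tW(t-s)\,d\bar M_s+\frac12\int_0^tW(t-s)^2d\langle\bar M\rangle_s .
\]
The corresponding stochastic exponential is a martingale, so
\[
\E\big[e^{-((WL)*|D|)(t)}\big]\ge e^{-(W*|h|)(t)}.
\]
As $\e\downarrow0$, the function $WL$ increases to a multiple of $r^{-2\alpha}$, which is not integrable at $0$. By continuity of $D$, the limit of the left-hand side is at most $\P[D_t=0]$.
\end{proof}

\subsection{The main estimate}

\begin{Proposition}\label{prop:key}
Let $A\ge1$ and $\delta>0$. There is a constant $C$ such that the following assertions hold whenever $\|f\|_0\le A$:
\begin{enumerate}
\item[(a)] If $h$ vanishes outside $(0,1]$ and $\|h\|_0\le A$, then
\[
\|P^{f+h}-P^f*Q^h_{\lambda_0}\|_{\TV}\le C\|h\|_{L^1}^{3/8}.
\]
\item[(b)] If $|h|\le\e\1_{(0,N]}$ with $0<\e\le1\le N$, then for a suitable $\lambda=\lambda(N)\ge\lambda_0$,
\[
\|P^{f+h}-P^f*Q^h_{\lambda}\|_{\TV}\le C\big(\e N^{1/2+\delta}+N^{-1}\big).
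\]
\end{enumerate}
\end{Proposition}

\begin{proof}
It suffices to prove the bounds for paths on $(0,T]$, uniformly in $T$.

\emph{Step 1: Splitting.} Let $n\ge1$ satisfy $(n-1)h\le b$. Consider $\R_+^m$-valued processes $D^0,\dots,D^n$ with orthogonal martingales $M^0,\dots,M^n$, and put $X=\sum_jD^j$, $M=\sum_jM^j$. The input of $D^0$ is $f+b-(n-1)h$, and each of $D^1,\dots,D^n$ has input $h$.

Under $\P$, each $D^k$ has drift $\beta D^k+D^k\circ g(X)$. Under $\P_j$, $1\le j\le n$, the process $D^j$ has drift $\beta D^j-\lambda D^j$, and each other $D^k$ has drift $\beta D^k+D^k\circ g(X-D^j)$. These are admissible systems in dimension $m(n+1)$. By uniqueness in law:
\begin{itemize}
\item under $\P$, $X$ has law $P^{f+h}$, and the joint law is invariant under permutations of $D^1,\dots,D^n$;
\item under $\P_j$, $(X-D^j,D^j)$ has law $P^f\otimes Q_\lambda^h$.
\end{itemize}
The density process of $\P_j$ with respect to $\P$ is $Z^j=\mathcal E(Y^j)$, where
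\[
dY^j=\langle\Delta^j,d(M-M^j)\rangle-\langle\lambda\1+g(X),dM^j\rangle,\qquad\Delta^j=g(X-D^j)-g(X).
\]

\emph{Step 2: An entropy bound.} By (ii), $d\langle Y^1\rangle\le C\lambda^2(1+|X|)^{2q+2}|D^1|dt$. Under $\P_1$ the moments of $X$ are bounded uniformly in $t,n,\lambda$. Let $\tau\le T$ be a stopping time. Pinsker's inequality, H\"older's inequality and Lemma \ref{lem:debris} give
\begin{align}
\big(\E|Z^1_T-Z^1_\tau|\big)^2&\le\E_1\big[\langle Y^1\rangle_T-\langle Y^1\rangle_\tau\big]\notag\\
&\le C\lambda^2\int_0^T(E*|h|)(t)^{3/4}\,\P_1[\tau<t]^{1/8}\,dt.\label{eq:pinsker}
\end{align}
Note that $\frac34(1+\alpha)>\frac98$. For (a) take $n=1$, $\lambda=\lambda_0$ and $\tau=0$. Use Jensen's inequality on $(0,2]$, and $(E*|h|)(t)\le\|h\|_{L^1}E(t-1)$ for $t>2$.

\emph{Step 3: The variance.} We turn to (b). Let $R\ge1$ and $\tau=\tau_R\wedge T$, where $\tau_R$ is the exit time of $X$. By (ii) there is $C_1\ge1$ such that, with $\Lambda=C_1R^{2q+2}$, on $(0,\tau]$
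\[
\lambda_0+|g(X)|\le\Lambda,\qquad|\Delta^j|\le\Lambda(1\wedge|D^j|),\qquad|X||\Delta^j||\Delta^k|\le\Lambda|D^j|(1\wedge|D^k|).
\]
Set $\lambda=20\Lambda$ and $n=\lfloor b_*/\e\rfloor+1$. Assume for now that $\lambda\e N\le1$, so that $\lambda\|h\|_{L^1}\le1$. For $j\ge1$ define
\[
S^j_t=\int_t^\infty|h(s)|ds+(L*|D^j|)(t)\ge0 .
\]
By \eqref{eq:mart}, $S^j$ is a continuous semimartingale with $S^j_0=\|h\|_{L^1}$ and martingale part $\langle\1,M^j\rangle$. On $(0,\tau]$ its drift under $\P$ is at most $\Lambda|D^j|$. For $j\ne k$, with a prime denoting the time derivative,
\begin{gather*}
\langle S^j\rangle'=|D^j|,\qquad\langle S^j,S^k\rangle'=0,\qquad \langle Y^j\rangle'\le\big(\Lambda+(\lambda+\Lambda)^2\big)|D^j|,\\
\langle S^j,Y^j\rangle'\le-(\lambda-\Lambda)|D^j|,\qquad\langle S^j,Y^k\rangle'\le\Lambda|D^j|.
\end{gather*}
By It\^o's formula, the drift of $(Z^1)^2e^{\lambda S^1}$, divided by this process, is at most
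\[
\Big(\Lambda+(\lambda+\Lambda)^2+\lambda\Lambda+\tfrac12\lambda^2-2\lambda(\lambda-\Lambda)\Big)|D^1|\le0 .
\]
The stopped process is thus a nonnegative supermartingale, and
\begin{equation}\label{eq:var}
\operatorname{var}(Z^1_\tau)\le e^{\lambda\|h\|_{L^1}}-1\le2\lambda\e N .
\end{equation}

\emph{Step 4: The covariance.} Let $n\ge2$. We have
\[
\langle Y^1,Y^2\rangle'=\sum_i\Big(\Delta^1_i\Delta^2_i(X-D^1-D^2)_i-(\lambda+g_i(X))(\Delta^2_iD^1_i+\Delta^1_iD^2_i)\Big),
\]
and hence on $(0,\tau]$
\begin{equation}\label{eq:cross}
|\langle Y^1,Y^2\rangle'|\le5\lambda\Lambda\min\{|D^1||D^2|,\ |D^1|+|D^2|\}.
\end{equation}
Let $\vartheta=10\Lambda$ and $G=Z^1Z^2e^{\vartheta(S^1+S^2)}$. On $(0,\tau]$ the drift of $G$ is at most
\[
G\,\big(5\lambda\Lambda-\vartheta(\lambda-3\Lambda-\vartheta/2)\big)\big(|D^1|+|D^2|\big)\le0 .
\]
Fix $t>0$ and define for $s\le t$
\[
U^j_s=(E*|h|)(t)+\int_0^sE(t-r)\big(|D^j_r|\,dr+dS^j_r\big).
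\]
Then $U^j_t=|D^j_t|$ by \eqref{eq:voc}. For $s<t$, $U^j_s$ is the value at time $t$ of the function which equals $|D^j|$ up to time $s$ and afterwards solves the equation with drift $-x$ and no noise. Thus $U_s^j=(E*|h^j_s|)(t-s)\ge0$, where $h_s^j$ is the input \eqref{eq:restart} of $D^j$.

Since $\langle U^1,U^2\rangle=0$, the drift of $GU^1U^2$ on $(0,t\wedge\tau]$ is at most
\[
G_s\,E(t-s)\,(1+3\Lambda+\vartheta-\lambda)\big(U^2_s|D^1_s|+U^1_s|D^2_s|\big)\le0 .
\]
So this process, stopped at $\tau$, is also a nonnegative supermartingale. We obtain
\[
\E\big[Z^1_tZ^2_t|D^1_t||D^2_t|\,;\,t\le\tau\big]\le e^{\lambda\|h\|_{L^1}}(E*|h|)(t)^2 .
\]
Together with \eqref{eq:cross}, Young's inequality and $\|E\|_{L^1}=1$, this yields
\begin{equation}\label{eq:cov}
\operatorname{cov}(Z^1_\tau,Z^2_\tau)=\E\int_0^\tau Z^1Z^2\,d\langle Y^1,Y^2\rangle\le5e\lambda\Lambda\|h\|_{L^2}^2\le\lambda^2\e^2N .
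\end{equation}

\emph{Step 5: Averaging.} Let $|F|\le1$ be a function of the path $X$ on $(0,T]$, and let $\bar Z=n^{-1}\sum_{j=1}^nZ^j_\tau$. Both $F$ and $\tau$ depend on $X$ only. By permutation invariance,
\[
\E_1[F]-\E[F]=\E[F(\bar Z-1)]+\E[F(Z^1_T-Z^1_\tau)].
\]
Since $1/n\le\e/b_*$, the bounds \eqref{eq:var} and \eqref{eq:cov} give $\operatorname{var}(\bar Z)\le C\lambda^2\e^2N$.

For the second term we use \eqref{eq:pinsker}. By Lemma \ref{lem:mom}, $\P_1[\tau<t]\le C_p(1+t)R^{-16p}$ for $t\le T$ and every $p\ge1$. Moreover $E*|h|\le1$, and $(E*|h|)(t)\le Ct^{-1-\alpha}$ for $t\ge2N$. Consequently
\begin{equation}\label{eq:onestep}
\|P^{f+h}-P^f*Q^h_\lambda\|_{\TV}\le C\lambda\e\sqrt N+C_p\lambda NR^{-p}.
\end{equation}

To remove the assumption $\lambda\e N\le1$, let $k=\lceil\lambda N\rceil$. Apply \eqref{eq:onestep} to the perturbation $h/k$ and the inputs $f+jh/k$, $0\le j<k$, which have norm at most $A+1$. Convolution does not increase total variation. Hence for every $\e\le1$ the distance is at most
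\[
C\lambda\e\sqrt N+C_p\lambda^2N^2R^{-p}.
\]
Choose $R=N^{\delta/(2q+2)}$, so that $\lambda=20C_1N^\delta$, and then $p$ large.
\end{proof}

\section{Limiting distributions}

\subsection{Small inputs}

Fix $1/2<\rho<\rho'<\alpha$. For $N\ge4$ let $\mathcal S_N$ be the set of inputs with
\[
\|f\|_0\le A_0,\qquad\int_0^1|f(t)|dt\le2N^{-\rho},\qquad|f(t)|\le2(N+t)^{-\rho}\ \text{ for }t>1 .
\]
The constant $A_0$ is provided by the next lemma.

\begin{Lemma}\label{lem:reach}
There are $A_0<\infty$ and numbers $p_N\in(0,1/2]$ with the following property. For all $N\ge4$ and $A>0$ there is $s>0$ such that $P^f[f_s\in\mathcal S_N]\ge p_N$ whenever $\|f\|_{\rho'}\le A$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:mom} there is $C_0$, independent of $A$ and $N$, such that for sufficiently large $s_0=s_0(A,N)$
\[
\E\|f_{s_0}-f(s_0+\cdot)\|_{\rho'}\le C_0,\qquad|f(s_0+t)|\le\tfrac12(N+t)^{-\rho}.
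\]
So with probability at least $1/2$ the input $\phi=f_{s_0}$ satisfies
\[
|\phi(t)|\le\tfrac12(N+t)^{-\rho}+2C_0(t^{-\alpha}+t^{-\rho'}).
\]
For such $\phi$ we have $\|\phi\|_0\le1+4C_0$, and $|\phi(s_1+t)|\le(N+t)^{-\rho}$ for a suitable $s_1=s_1(N)$.

Let $\tilde P$ be the law with input $\phi$ and with $g$ replaced by $g-\lambda\1$, where $\lambda>0$. Condition (iii) is preserved, so $\tilde\E\|\phi_{s_1}\|_0\le A_0/4$ for a constant $A_0$ independent of $N$ and $\lambda$. Moreover $\tilde\E|X|\le CE_{\kappa+\lambda}*(1+L)$. Hence $\zeta=(L*|X|)(s_1)$ satisfies $\tilde\E[\zeta]\to0$ as $\lambda\to\infty$, uniformly in $\phi$.

The function $|\phi_{s_1}-\phi(s_1+\cdot)|$ has integral $\zeta$ and is bounded by $\nu(t)\zeta/L(s_1)$. Thus $\tilde P[\phi_{s_1}\in\mathcal S_N]\ge1/2$ for some $\lambda=\lambda(N)$. On $\F_{s_1}$, the relative entropy of $\tilde P$ with respect to $P^\phi$ is
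\[
\frac{\lambda^2}2\,\tilde\E\int_0^{s_1}|X_t|dt\le C_N .
\]
The entropy inequality gives $P^\phi[\phi_{s_1}\in\mathcal S_N]\ge\frac14e^{-2C_N}$. Take $s=s_0+s_1$.
\end{proof}

Fix $0\le t_1<\dots<t_k$. Let $\mu^f_t$ be the law of $(X_{t+t_1},\dots,X_{t+t_k})$ under $P^f$.

\begin{Lemma}\label{lem:small}
The numbers $\e_N=\limsup_{t\to\infty}\sup_{f\in\mathcal S_N}\|\mu_t^f-\mu_t^0\|_{\TV}$ tend to zero as $N\to\infty$.
\end{Lemma}

\begin{proof}
Write $f=\sum_{j\ge0}h_j$, where
\[
h_0=f\1_{(0,1]},\qquad h_1=f\1_{(1,2N]},\qquad h_j=f\1_{(2^{j-1}N,2^jN]}\quad(j\ge2).
\]
Add these pieces one at a time to the input $0$. Use Proposition \ref{prop:key}(a) for $h_0$, and part (b) with $\delta=(\rho-1/2)/2$ for the others. On a bounded time interval only finitely many pieces matter. We obtain independent processes $D^{(j)}$ with laws $Q_{\lambda_j}^{h_j}$, whose sum $D$ satisfies
\[
\|P^f-P^0*\mathcal L(D)\|_{\TV}\le CN^{-3\rho/8}+C\sum_{j\ge1}(2^jN)^{-\delta}.
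\]
By Lemma \ref{lem:debris}, $\P[D_t\ne0]\le C(L*|f|)(t)\le Ct^{1-\alpha-\rho}$ for $t\ge2$. This tends to zero, uniformly in $f\in\mathcal S_N$, because $\alpha+\rho>1$.
\end{proof}

\subsection{Stationary process}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We prove the result for every input with $\|f\|_{\rho'}<\infty$, which includes $f=x_0L$. Let
\[
d=\sup_{A>0}\ \limsup_{t\to\infty}\ \sup_{\|f\|_{\rho'},\|f'\|_{\rho'}\le A}\|\mu^f_t-\mu_t^{f'}\|_{\TV}\le2 .
\]
Given $A$ and $N$, take $s$ from Lemma \ref{lem:reach}. For $\|f\|_{\rho'}\le A$, the law of $f_s$ has the form $p_N\pi+(1-p_N)\pi'$, with probability measures $\pi,\pi'$ and $\pi(\mathcal S_N)=1$. By Lemma \ref{lem:mom}, the $\pi'$-mean of $\|\cdot\|_{\rho'}$ is at most $C(1+A)$. Since $\mu^f_{s+t}=\E[\mu_t^{f_s}]$, comparing the two components separately gives
\[
d\le2p_N\e_N+(1-p_N)d .
\]
Here it is essential that $p_N$ does not depend on $A$. Hence $d\le2\e_N$ for all $N$, and $d=0$.

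As $\sup_s\E\|f_s\|_{\rho'}<\infty$, it follows that
\begin{equation}\label{eq:forget}
\lim_{t\to\infty}\sup_{s\ge0}\E\|\mu_t^{f_s}-\mu_t^0\|_{\TV}=0 .
\end{equation}
In particular $(\mu_t^f)$ is Cauchy in total variation as $t\to\infty$, and its limit does not depend on $f$. Together with tightness this proves (a). The limit of $X_{t+\cdot}$ is necessarily stationary, and it has all moments by \eqref{eq:mom}.

Let $F,G$ be bounded measurable functions of finitely many coordinates. The Markov property and \eqref{eq:forget} give
\[
\lim_{t\to\infty}\sup_{s>0}\big|\operatorname{cov}\big(G(X_{s+\cdot}),F(X_{s+t+\cdot})\big)\big|=0 .
\]
Letting $s\to\infty$ shows that $X^{\stat}$ is mixing. By truncation and \eqref{eq:mom}, also $\sup_s|\operatorname{cov}(\varphi(X_s),\varphi(X_{s+t}))|\to0$ and $\E[\varphi(X_t)]\to\E[\varphi(X_0^{\stat})]$. This gives the law of large numbers.
\end{proof}

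\section{The logistic process}

From now on $m=1$ and $a$ is given by \eqref{eq:logistic}. We write
\[
I_t=\int_0^tX_s\,ds,\qquad dS_t=a(X_t)\,dt+dM_t,\qquad\chi=\1_{(0,1]},
\]
and $p(f)=P^f[I_\infty=\infty]$ for any input $f$. Applying \eqref{eq:restart} to the equation whose drift and noise are switched off at time $s$, we find
\begin{equation}\label{eq:forward}
V_s(r):=(K*f_s)(r)=(K*f)(s+r)+\int_0^sK(s+r-u)\,dS_u,\qquad r>0 .
\end{equation}

\subsection{Self-duality}

\begin{Proposition}\label{prop:dual}
Let $X,X'$ be independent solutions with inputs $f,f'$, growth rates $\beta,\beta'$, and the same $c,\sigma$. Fix $t>0$. For $s,s'\ge0$ with $s+s'=t$ put
\[
\Gamma(s,s')=\int_0^sX_rf'(t-r)dr+\int_0^{s'}X'_rf(t-r)dr+\int_0^s\!\int_0^{s'}\nu(t-r-r')X_rX'_{r'}\,dr'dr .
\]
Then $s\mapsto\E[e^{-\gamma\Gamma(s,t-s)}]$ is absolutely continuous on $[0,t]$, with derivative
\[
\gamma(\beta'-\beta)\,\E\big[e^{-\gamma\Gamma(s,t-s)}X_sX'_{t-s}\big].
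\]
\end{Proposition}

\begin{proof}
Extend $\Gamma$ to the triangle $\delta:=t-s-s'\ge0$ by adding $(f_s*K*f'_{s'})(\delta)$. The extension is nonnegative and symmetric in the two processes. Let $X^{(s)}=K*f+K*(\1_{[0,s]}dS)$. By \eqref{eq:restart} and \eqref{eq:forward},
\[
\Gamma(s,s')=\int_0^{s'}X'_rf(t-r)dr+\big(X^{(s)}*f'_{s'}\big)(t-s').
\]
Conditionally on $X'$, the stochastic Fubini theorem gives
\[
\Gamma(s,s')=\Gamma(0,s')+\int_0^sV'_{s'}(t-s'-u)\,dS_u .
\]
The integrand is bounded by $C(1+\sup_{(0,t]}X')$, which has all moments. Since $\gamma\sigma^2/2=c$, It\^o's formula shows that $G=\E[e^{-\gamma\Gamma}]$ satisfies
\[
\partial_sG=\gamma\,\E\big[e^{-\gamma\Gamma}X_sV'_{s'}(\delta)\big(cX_s+cV'_{s'}(\delta)-\beta\big)\big].
\]
The symmetric formula holds for $\partial_{s'}G$, so $G$ is Lipschitz on the closed triangle. For almost every $\delta$, its increments along the line $s+s'=t-\delta$ are therefore integrals of $\partial_sG-\partial_{s'}G$.

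Now let $\delta\downarrow0$. By \eqref{eq:forward}, $V_s(\delta)\to X_s$ and $V'_{t-\delta-s}(\delta)\to X'_{t-s}$ in every $L^p$, for $0<s<t$. In the limit the terms containing $c$ cancel, and dominated convergence gives the assertion.
\end{proof}

Put $\Psi_t(f,f')=1-\E^f[e^{-\gamma(f'*X)(t)}]$. Comparing $s=0$ with $s=t$ for $\beta=\beta'$ gives
\[
\Psi_t(f,f')=\Psi_t(f',f).
\]
Hence $\Psi_t$ is nondecreasing, concave and subadditive in $f$. The case $\beta\ne\beta'$ then shows that it is nondecreasing and continuous in $\beta$. Taking $f'$ constant, the same holds for
\[
\Phi(f,T,u)=1-\E^f\big[e^{-I_T/u}\big].
\]
Since $p(f)=\lim_{u\to\infty}\lim_{T\to\infty}\Phi(f,T,u)$, the function $p$ is nondecreasing in $f$ and $\beta$ and subadditive in $f$. Delaying $\chi$ only delays the solution, and each $f\in\mathcal C$ is dominated by a finite sum of translates of $\chi$. Thus
\begin{equation}\label{eq:allzero}
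p(\chi)=0\quad\Longrightarrow\quad p(f)=0\ \text{ for all }f\in\mathcal C .
\end{equation}

\subsection{A finite-size criterion for survival}

Fix $\vartheta>0$ with $\frac12\sigma^2\vartheta^2-|\beta|\vartheta\ge1$. For $f\in\mathcal C$ we normalize $S$ by $S_0=\int_0^\infty f$, so that
\[
S_t=\int_t^\infty f+(L*X)(t)=\int_0^\infty f_t\ge0 .
\]

\begin{Lemma}\label{lem:dich}
Let $f\in\mathcal C$. Then $P^f[I_\infty<\infty\mid\F_t]\ge e^{-\vartheta S_t}$. Almost surely, $S_t\to0$ on $\{I_\infty<\infty\}$, while $S_t\to\infty$ and $t^{-\alpha}I_t\to\infty$ on $\{I_\infty=\infty\}$.
\end{Lemma}

\begin{proof}
By It\^o's formula, $\exp(-\vartheta S_t-I_t)$ is a bounded submartingale. So $\E[e^{-(I_\infty-I_t)}|\F_t]\ge e^{-\vartheta S_t}$, which gives the first claim. By L\'evy's zero-one law, $S_t\to\infty$ on $\{I_\infty=\infty\}$. On $\{I_\infty<\infty\}$ the martingale $M$ converges, and hence so does the nonnegative process
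\[
S_t=S_0+\beta I_t-c\int_0^tX_s^2ds+M_t .
\]
The remaining claims follow from $T^{-1}\int_0^TS_t\,dt\le o(1)+CT^{-\alpha}I_T$.
\end{proof}

\begin{Lemma}\label{lem:block}
Let $T,N\in\N$ and suppose $\Phi(\chi,T,u)\ge\eta$. If $f\ge1/T$ on $(0,2NT]$, then
\[
P^f[I_{2NT}\le\eta Nu/2]\le e^{-\eta N/2}.
\]
\end{Lemma}

\begin{proof}
By concavity,
\[
\Phi(T^{-1}\1_{(0,T]},2T,u)\ge\frac1T\sum_{j=0}^{T-1}\Phi(\1_{(j,j+1]},2T,u)\ge\Phi(\chi,T,u)\ge\eta .
\]
For $0\le j<N$ we have $f_{2jT}\ge f(2jT+\cdot)\ge T^{-1}\1_{(0,T]}$. Monotonicity and the Markov property give $\E^f[e^{-I_{2NT}/u}]\le(1-\eta)^N$. Now apply Markov's inequality.
\end{proof}

Let $\mathcal G$ be the event $\{\liminf_{t\to\infty}\log I_t/\log t\ge1\}$.

\begin{Proposition}\label{prop:fs}
For $\eta\in(0,1/5)$ and $\e\in(0,1/2]$ there is $A=A(\eta,\e)$, independent of $\beta,c,\sigma$, with the following property. If for some $T\in\N$
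\begin{equation}\label{eq:fs}
\Phi(\chi,T,AT^\alpha/\eta)>5\eta,
\end{equation}
then $p(\chi)>0$, and for every input $f$
\begin{equation}\label{eq:growth}
P^f[\mathcal G\mid\F_T]\ge1-\e\quad\text{on }\{I_T\ge AT^\alpha\}.
\end{equation}
\end{Proposition}

\begin{proof}
Let $N_k=N_0+k$, where $N_0\in\N$ is so large that
\[
\eta N_0^{1-\alpha}\ge24,\qquad\sum_{k\ge0}e^{-\eta N_k/2}\le\e .
\]
Put $A=9N_0^2/\nu(1)$, $T_0=T$, $u_0=AT^\alpha$, and
\[
T_{k+1}=(2N_k+1)T_k,\qquad u_{k+1}=\eta N_ku_k/2,\qquad G_k=\{I_{T_k}\ge u_k\}.
\]
The ratio $u_k/T_k^\alpha$ grows in each step by a factor of at least $\eta N_k^{1-\alpha}/6\ge4$. So it is at least $9N_k^2/\nu(1)$, which implies $u_k\nu(T_{k+1})\ge1/T_k$. By \eqref{eq:restart}, on $G_k$ we have $f_{T_k}\ge1/T_k$ on $(0,2N_kT_k]$. Hence Lemma \ref{lem:block} gives, for every input $f$,
\begin{equation}\label{eq:step}
\Phi(\chi,T_k,u_k)\ge\eta\quad\Longrightarrow\quad P^f[G_{k+1}^c\mid\F_{T_k}]\le e^{-\eta N_k/2}\ \text{ on }G_k .
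\end{equation}

Since $\Phi(\chi,T,u_0/\eta)\le\eta+P^\chi[G_0]$, condition \eqref{eq:fs} gives $P^\chi[G_0]\ge4\eta$. Suppose that the premise of \eqref{eq:step} holds for all indices below $k$. Then $P^\chi[G_k]\ge4\eta(1-\e)\ge2\eta$, so
\[
\Phi(\chi,T_k,u_k)\ge2\eta(1-e^{-1})\ge\eta .
\]
By induction the premise holds for all $k$. Therefore $P^f[\bigcap_kG_k\mid\F_T]\ge1-\e$ on $G_0$.

Finally, $u_k/T_k\ge(\eta/6)^ku_0/T_0$, $T_k\ge k!$ and $T_{k+1}/T_k=O(k)$. Thus $\liminf_k\log u_k/\log T_{k+1}\ge1$, and $\bigcap_kG_k\subset\mathcal G$.
\end{proof}

\subsection{Complete convergence and the critical value}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: Survival is an open condition.} Suppose $p(\chi)>0$ and choose $0<\eta<p(\chi)/5$. By Lemma \ref{lem:dich},
\begin{equation}\label{eq:large}
\liminf_{T\to\infty}\Phi(\chi,T,A'T^\alpha)\ge p(\chi)>5\eta\qquad\text{for every }A'>0 .
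\end{equation}
So for each $\e$, condition \eqref{eq:fs} holds for all large $T$. For fixed $T$ it persists under small changes of $\beta$. By Proposition \ref{prop:fs} and monotonicity,
\[
\{\beta:p(\chi)>0\}=(\beta_c,\infty)
\]
for some $\beta_c\in[-\infty,\infty]$. By \eqref{eq:allzero}, $p$ vanishes on $\mathcal C$ for $\beta\le\beta_c$.

\emph{Step 2: Growth on survival.} Let $\beta>\beta_c$. For $f\in\mathcal C$, Lemma \ref{lem:dich} and \eqref{eq:growth} with $T\to\infty$ give $P^f[\{I_\infty=\infty\}\setminus\mathcal G]\le\e$. So $\mathcal G=\{I_\infty=\infty\}$ almost surely.

Next choose $N$ with $e^{-\eta N/2}\le\e$ and $\eta N/2\ge A(\eta,\e)(2N)^\alpha$. For large $T$, \eqref{eq:large} allows us to use Lemma \ref{lem:block} with $u=T^\alpha$ and \eqref{eq:growth} at time $2NT$. We get $P^f[\mathcal G]\ge1-2\e$ whenever $f\ge1/T$ on $(0,2NT]$. Since $\alpha<1$, this applies to $f=x_0L$ with $x_0>0$. Hence
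\begin{equation}\label{eq:sure}
P^{x_0L}[\mathcal G]=1\quad(x_0>0),\qquad\sup_{f\in\mathcal C}p(f)=1 .
\end{equation}

\emph{Step 3: Convergence.} Let $f'\in\mathcal C$, and let $f\in\mathcal C$ or $f=x_0L$. Proposition \ref{prop:dual} with horizon $2t$ and $\beta'=\beta$ gives $\Psi_{2t}(f,f')=1-\E[e^{-\gamma\Gamma_t}]$, where
\[
\Gamma_t=\Gamma(t,t)=\int_0^tX_rf'_t(t-r)dr+\int_0^tX'_rf(2t-r)dr\ge\nu(2t)I_tI'_t .
\]
By \eqref{eq:mom},
\[
\E[\Gamma_t\mid X']\le CS'_t+I'_t\sup_{r\ge t}f(r).
\]
So $\Gamma_t\to0$ in probability on $\{I'_\infty<\infty\}$, by Lemma \ref{lem:dich}. If $f\in\mathcal C$, the same holds on $\{I_\infty<\infty\}$ by symmetry. If $\beta>\beta_c$ and both processes survive, then Step 2 gives $\Gamma_t\ge t^{1-\alpha-o(1)}\to\infty$. In all cases
\[
\lim_{t\to\infty}\E^f\big[e^{-\gamma(f'*X)(t)}\big]=1-p(f)p(f').
\]
These Laplace functionals determine the limit points of the tight family $(X_{t+\cdot})$. For $\beta\le\beta_c$ the limit is the zero path, and $\E[X_t]\to0$ by \eqref{eq:mom}. For $\beta>\beta_c$ we obtain the convergence in (b), formula \eqref{eq:statLaplace}, and (c). By \eqref{eq:sure} and \eqref{eq:statLaplace}, $X^{\stat}$ is almost surely not identically zero. In particular its mean is positive, so \eqref{eq:statLaplace} gives $p(f)>0$ for all nonzero $f\in\mathcal C$.

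\emph{Step 4: $\beta_c>0$.} Let $\beta>\beta_c$, $x_0=1$ and $m_k=\lim_t\E[X_t^k]>0$. Take expectations in \eqref{eq:mart}, divide by $t$ and let $t\to\infty$. This gives $\beta m_1=cm_2$, so $\beta>0$.

For $s\in[t-1,t)$ let $U_s=V_s(t-s)$. By \eqref{eq:forward}, $dU_s=K(t-s)dS_s$ and $U_{t-}=X_t$. Setting $X_r=1$ for $r\le0$, we also have
\[
U_s=\int_0^\infty\Pi_{t-s}(r)X_{s-r}\,dr,\qquad\Pi_u(r)=\int_0^uK(u-y)\nu(y+r)\,dy .
\]
The total mass of $\Pi_u$ is $(K*L)(u)=1$. By the inequalities of Cauchy--Schwarz and Jensen, $\limsup_{t\to\infty}\E[X_sU_s]\le m_2$ for fixed $t-s$.

The function $\psi(u)=e^{-u}-1+u$ satisfies $0\le\psi\le u^2/2$, $0\le\psi'\le1$ and $\psi''\ge1-u$ on $\R_+$. By It\^o's formula,
\[
\tfrac12\E[X_t^2]\ge\int_{t-1}^t\Big(\tfrac12\sigma^2K(t-s)^2\,\E[X_s(1-U_s)]-cK(t-s)\E[X_s^2]\Big)ds .
\]
With $k_j=\int_0^1K(r)^jdr$, letting $t\to\infty$ yields $\sigma^2k_2m_1\le(1+2ck_1+\sigma^2k_2)m_2$. Since $\beta=cm_2/m_1$, we conclude that
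\[
\beta_c\ge\frac{c\sigma^2k_2}{1+2ck_1+\sigma^2k_2}>0 .
\]

\emph{Step 5: Scaling and $\beta_c<\infty$.} For $y,z>0$, the process $yX_{zt}$ is a solution with parameters $(z^\alpha\beta,\ z^\alpha c/y,\ y^{1/2}z^{\alpha-1/2}\sigma)$ and input $yz^\alpha f(z\,\cdot)$. The class $\mathcal C$ is preserved. Hence
\[
\beta_c=\theta_H(c\sigma^2)^{\alpha/(3\alpha-1)}
\]
with $\theta_H\in(0,\infty]$, and $\alpha/(3\alpha-1)=(2H+1)/(6H+1)$. It remains to find one set of parameters with $p(\chi)>0$.

Let $A=A(1/10,1/2)$. Choose $\beta>0$ so large that the solution of $x=K*(\chi+\beta x)$ satisfies $\int_0^1x\ge10A$. Let $X$ have input $\chi$. Since $0\le X\le K*(\chi+\beta X)+K*dM$, its second moments on $(0,1]$ are bounded uniformly in $c,\sigma\le1$. Thus
\[
\E|X-x|\le\beta K*\E|X-x|+C(c+\sigma)\quad\text{on }(0,1].
\]
By Gronwall's lemma, $I_1\to\int_0^1x$ in $L^1$ as $c,\sigma\to0$. Since $1-e^{-1}>1/2$, condition \eqref{eq:fs} holds with $T=1$ and $\eta=1/10$ for small $c,\sigma$. So $\theta_H<\infty$.

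\emph{Step 6: Continuity.} Fix one $\vartheta$ for all $\beta$ near $\beta_c$. By Lemma \ref{lem:dich},
\[
p(\chi)=\inf_{T\ge1}\big(1-\E^\chi[e^{-\vartheta S_T}]\big)=\inf_{T\ge1}\Psi_T(\chi,\vartheta L/\gamma).
\]
So $p(\chi)$ is upper semicontinuous in $\beta$. It vanishes at $\beta_c$, and therefore tends to zero as $\beta\downarrow\beta_c$. By \eqref{eq:statLaplace}, $\int_0^1X^{\stat}_tdt\to0$ in probability. The bound \eqref{eq:mom} is locally uniform in $\beta$, so (d) follows.
\end{proof}

\end{document}
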